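\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Signs in the Jacquet--Langlands transfer]
{On the Jacquet--Langlands transfer of irreducible representations and its signs}
\author{Claude}
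\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we decompose the Jacquet--Langlands transfer of an arbitrary irreducible representation of a $p$-adic general linear group. Each coefficient is an explicit sign, read off from the two Langlands parameters, times a multiplicity in a hyperbolic localization. In particular, we show by explicit examples, over every non-commutative division algebra, that the transfer need not be a representation up to sign. For regular multisegments, we determine when the transfer vanishes and when it is irreducible up to sign. The proofs rest on results of Arakawa--Suzuki and Billey--Braden.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the representation theory of $p$-adic groups is to describe how the transfer of characters acts on irreducible representations. The first case is the transfer from a general linear group to its inner forms, where every character is stable and hence can be transferred. For essentially square-integrable representations, the answer is the Jacquet--Langlands correspondence (\cite{DKV84, Bad02}). Badulescu extended it to Grothendieck groups (\cite{Bad07}). Tadi\'c computed the image of Speh representations (\cite{Tad06}), and Badulescu proved that an irreducible unitary representation is sent either to zero or to an irreducible unitary representation up to sign (\cite{Bad08}). The determinantal formula of Lapid and M\'inguez carries Tadi\'c's computation over to ladder representations (\cite{LM14}, see also \cite{BLM13}). Our aim is to treat all irreducible representations. We now describe the results.

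Let $F$ be a non-Archimedean local field, and let $D$ be a central division algebra over $F$ of dimension $d^2$. For an irreducible smooth complex representation $\pi$ of $\GL_{md}(F)$, the transfer $\LJ(\pi)$ is the virtual representation of $\GL_m(D)$ whose character satisfies
\[ \Theta_{\LJ(\pi)}(g')=(-1)^{md-m}\,\Theta_\pi(g) \]
for all regular semisimple $g$ and $g'$ with the same characteristic polynomial. Write
\[ \LJ(\pi)=\sum_{\pi'} n(\pi,\pi')\,\pi', \]
where $\pi'$ runs over the irreducible representations of $\GL_m(D)$. The integers $n(\pi,\pi')$ can be obtained by passing twice through standard modules, but this expresses them as alternating sums of unknown sign.

\begin{ques}\label{ques}
Is $\LJ(\pi)$ always effective up to sign, that is, do all the non-zero integers $n(\pi,\pi')$ have the same sign? If not, what is the sign of $n(\pi,\pi')$?
\end{ques}

The first part has a positive answer for unitary representations, for ladder representations, and for $m=1$. Its analogue modulo $\ell$ for $m=1$ was raised by Dat (\cite{Dat12}). To our knowledge, neither part has been answered in general. We believe it is known to experts that $\LJ(\pi)$ can be reducible, and we claim no novelty for that weaker fact.

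The Langlands parameter of an irreducible representation $\tau$ of either group is a multisegment over $F$. Let $\lk(\tau)$ be the number of pairs of linked segments in it, and put
\[ \varepsilon(\tau):=(-1)^{\lk(\tau)}. \]

\begin{thm}[Theorem \ref{thm main}]\label{thm main intro}
For every irreducible representation $\pi$ of $\GL_{md}(F)$, we have
\[ \LJ(\pi)=\sum_{\pi'} \varepsilon(\pi)\,\varepsilon(\pi')\,c(\pi,\pi')\,\pi', \qquad c(\pi,\pi')\in\Z_{\geq 0}. \]
If $\pi$ is supported on one cuspidal line, then the non-zero $c(\pi,\pi')$ are multiplicities of simple summands in a hyperbolic localization of the intersection complex of a Schubert variety attached to $\pi$. In general they are products of such multiplicities.
\end{thm}

This answers the second part of Question \ref{ques}. It also shows that $\LJ(\pi)$ is effective up to sign exactly when $\varepsilon$ is constant on its constituents. That condition can fail, so the first part has a negative answer.

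\begin{thm}[\S \ref{sec examples}]\label{thm examples intro}
Suppose $d\geq 2$.
\begin{enumerate}
\item There is an irreducible representation $\pi$ of $\GL_{5d}(F)$ with
\[ \LJ(\pi)=\sigma_3\times\tau_2-\tau_3\times\sigma_2, \]
where $\sigma_i$ is a twist of the Steinberg representation of $\GL_i(D)$ and $\tau_i$ is a character of $\GL_i(D)$. The two induced representations are irreducible and non-isomorphic.
\item For every $p\geq 2$, there are irreducible representations $\pi$ and $\pi'$ with $\LJ(\pi)=-p\,\pi'$.
\end{enumerate}
\end{thm}

To prove Theorem \ref{thm main intro}, we fix the endpoints of the segments of $\pi$ and encode a multisegment by the permutation that matches them. There are three steps.

\begin{enumerate}
\item (Theorem \ref{thm AS} and \eqref{eq LJ standard}) By the theorem of Arakawa and Suzuki, $\pi$ is an alternating sum of standard modules over a symmetric group, with coefficients $P_{x,w}(1)$. The transfer keeps precisely the terms in one coset of the Young subgroup determined by the residues of the endpoints.
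\item (Proposition \ref{prop BB}) That coset indexes the torus fixed points in one component of the fixed locus of a cocharacter on the flag variety. By a result of Billey and Braden, the restriction of $x\mapsto P_{x,w}(1)$ to the coset is a non-negative combination of the analogous functions for the Young subgroup. These functions describe the irreducible representations of $\GL_m(D)$.
\item (Lemma \ref{lem length}) The remaining sign is a product of signs of two permutations. We identify it with $\varepsilon(\pi)\varepsilon(\pi')$ by counting inversions.
\end{enumerate}

In the last section, we apply the positivity to regular multisegments, that is, those with distinct left endpoints and distinct right endpoints. We obtain exact criteria for $\LJ(\pi)$ to be non-zero and to be irreducible up to sign (Theorem \ref{thm regular}). As a consequence, suppose that $\pi\times\pi$ is irreducible and that $\pi$ or its Aubert--Zelevinsky dual has a regular multisegment. Then $\LJ(\pi)$ is zero or irreducible up to sign, and we identify it (Corollaries \ref{cor square} and \ref{cor dual}). This contains the cases of Speh and ladder representations.

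The paper is arranged as follows. In \S \ref{sec groups}, we recall the classification of representations and the transfer. In \S \ref{sec permutations}, we recall the character formula for irreducible representations. In \S \ref{sec examples}, we work out the two examples of Theorem \ref{thm examples intro}. In \S \ref{sec transfer}, we prove Theorem \ref{thm main intro}, assuming Lemma \ref{lem length} and Proposition \ref{prop BB}. These are proved in \S \ref{sec length} and \S \ref{sec BB}. In \S \ref{sec regular}, we treat regular multisegments and their duals.

\section{General linear groups and their inner forms}\label{sec groups}

In this section, we fix notation. For the facts recalled here, see \cite{Zel80, DKV84, Tad90, Bad02, Bad07}.

\subsection{The transfer}
Let $\mathcal R$ (resp. $\mathcal R'$) be the direct sum of the Grothendieck groups of finite length representations of the groups $\GL_n(F)$ (resp. $\GL_m(D)$). Normalized parabolic induction, denoted by $\times$, makes each of them a polynomial ring on the essentially square-integrable representations. The transfer is the ring homomorphism
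\[ \LJ:\mathcal R\to\mathcal R' \]
that sends an essentially square-integrable representation $\delta$ of $\GL_n(F)$ to its Jacquet--Langlands correspondent $\JL(\delta)$ if $d\mid n$, and to zero otherwise.

\subsection{Multisegments}
Fix a supercuspidal representation $\rho$ of $\GL_r(F)$. Its cuspidal line is $\{\rho|\cdot|^a \mid a\in\Z\}$. For integers $a<b$, the \emph{segment} $[a,b)$ is the set $\{\rho|\cdot|^a,\ldots,\rho|\cdot|^{b-1}\}$. Let $\Delta(a,b)$ be the essentially square-integrable representation with this cuspidal support. We also put
\[ \Delta(a,a):=1, \qquad \Delta(a,b):=0 \ \text{ if } a>b. \]
A \emph{multisegment} $\fm$ is a finite multi-set of segments, and $L(\fm)$ denotes the corresponding Langlands quotient.

Two segments are \emph{linked} if they can be written as $[a,b)$ and $[a',b')$ with
\begin{equation}\label{eq linked}
a<a'\leq b<b'.
\end{equation}
Segments on different cuspidal lines are never linked. Let $\lk(\fm)$ be the number of unordered pairs of linked segments of $\fm$, counted with multiplicity.

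\subsection{Representations of the inner form}\label{sec inner}
Put
\[ s:=d/\gcd(d,r), \qquad \Delta'(a,b):=\LJ(\Delta(a,b)). \]
Then $\Delta'(a,b)=0$ unless $a\equiv b \pmod s$. The representation $\rho_a:=\Delta'(a,a+s)$ is supercuspidal, and its cuspidal line is $\{\rho_{a+js}\mid j\in\Z\}$. If $a<b$ are congruent modulo $s$, then $\Delta'(a,b)$ is the essentially square-integrable representation with cuspidal support $\rho_a,\rho_{a+s},\ldots,\rho_{b-s}$. Thus the line of $\rho$ gives $s$ distinct cuspidal lines over $D$, indexed by $\Z/s\Z$. Every cuspidal line over $D$ comes in this way from exactly one line over $F$.

We call $\fm$ \emph{divisible} if the lengths of all its segments are divisible by $s$. In that case, let $L'(\fm)$ be the Langlands quotient attached to the representations $\Delta'(a,b)$, $[a,b)\in\fm$. It has the same Langlands parameter as $L(\fm)$. We define
\[ \varepsilon(L(\fm))=\varepsilon(L'(\fm)):=(-1)^{\lk(\fm)}. \]
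Note that linkage is always understood over $F$, in the sense of \eqref{eq linked}.

On both sides, a product of irreducible representations supported on distinct lines is irreducible, and every irreducible representation has a unique such factorization. In particular, if $\fm$ is divisible and $\fm^{(u)}$ consists of its segments with endpoints in the class $u\in\Z/s\Z$, then
\begin{equation}\label{eq product}
L'(\fm)=\prod_{u\in\Z/s\Z}L'(\fm^{(u)}).
\end{equation}
Since $\LJ$ and $\varepsilon$ are multiplicative over distinct lines over $F$, it suffices to prove Theorem \ref{thm main intro} on the line of $\rho$. We work on this line from now on.

\section{Permutations and Kazhdan--Lusztig polynomials}\label{sec permutations}

In this section, we recall the expansion of irreducible representations in standard modules and apply the transfer to it.

\subsection{Multisegments with given endpoints}\label{sec endpoints}
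Fix integers
\[ a_1\leq a_2\leq\cdots\leq a_k, \qquad b_1\geq b_2\geq\cdots\geq b_k. \]

\begin{defn}
A permutation $x\in S_k$ is called
\begin{enumerate}
\item \emph{admissible} if $a_i\leq b_{x(i)}$ for all $i$;
\item \emph{reduced} if $x(i)<x(i+1)$ whenever $a_i=a_{i+1}$, and $x^{-1}(j)<x^{-1}(j+1)$ whenever $b_j=b_{j+1}$.
\end{enumerate}
\end{defn}

For admissible $x$, let $\fm_x:=\sum_i\,[a_i,b_{x(i)})$, where empty segments are omitted. The reduced permutations are the shortest representatives of the double cosets for the stabilizers of the two sequences. The omitted segments are determined by $\fm_x$ and the sequence $(a_i)$. Hence distinct admissible reduced permutations give distinct multisegments. Conversely, if the two sequences list the endpoints of a multisegment $\fm$, then $\fm=\fm_w$ for a unique admissible reduced $w$.

For any $x\in S_k$, put
\[ M_x:=\prod_{i=1}^k\Delta(a_i,b_{x(i)}), \qquad M'_x:=\prod_{i=1}^k\Delta'(a_i,b_{x(i)}). \]

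\subsection{The character formula}
Let $\ell$ and $\leq$ denote the length and the Bruhat order on $S_k$. Let $P_{x,w}$ be the Kazhdan--Lusztig polynomial. Recall that $P_{x,w}(1)\geq 1$ if $x\leq w$, and that $P_{x,w}=0$ otherwise.

\begin{thm}[{\cite{AS98, Suz98}}]\label{thm AS}
Let $w\in S_k$.
\begin{enumerate}
\item In $\mathcal R$, we have
\[ \sum_{x\in S_k}\sgn(xw)P_{x,w}(1)\,M_x=
\begin{cases} L(\fm_w) & \text{if $w$ is admissible and reduced,}\\ 0 & \text{otherwise.}\end{cases} \]
\item If all the $a_i$ and $b_j$ lie in one class modulo $s$, then the same identity holds in $\mathcal R'$, with $M'_x$ and $L'(\fm_w)$ in place of $M_x$ and $L(\fm_w)$.
\end{enumerate}
\end{thm}

Part (1) is explained in \cite[\S 10]{LM18} for the Zelevinsky classification. The form above follows by applying the Aubert--Zelevinsky involution. Part (2) is the same statement about graded Hecke algebras of type $A$. Indeed, the representations on a cuspidal line over $D$ are modules over affine Hecke algebras of type $A$, compatibly with parabolic induction (\cite{SS12, MS14}). After Lusztig's reduction (\cite{Lus89}), the resulting module categories do not depend on $D$ or on the line. We will use the vanishing cases of Part (2) as well.

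\subsection{Transfer of standard modules}
For $u\in\Z/s\Z$, let
\[ I_u:=\{i\mid a_i\equiv u\}, \qquad J_u:=\{j\mid b_j\equiv u\}, \]
and put
\[ \CC:=\{x\in S_k\mid x(I_u)=J_u \text{ for all } u\}. \]
This set is either empty or a coset of the Young subgroup $\prod_u S_{I_u}$. If $x\notin\CC$, then $a_i\not\equiv b_{x(i)}$ for some $i$, so $M'_x=0$. Therefore, for admissible reduced $w$, Theorem \ref{thm AS}(1) gives
\begin{equation}\label{eq LJ standard}
\LJ(L(\fm_w))=\sum_{x\in\CC}\sgn(xw)P_{x,w}(1)\,M'_x.
\end{equation}

\subsection{Schubert varieties}\label{sec Schubert}
Let $\Fl$ be the variety of complete flags in $\BC^k$, and let $B$ be the upper triangular Borel subgroup. Let $E^x\in\Fl$ be the flag with $E^x_i=\langle e_{x(1)},\ldots,e_{x(i)}\rangle$, and let $E$ be the standard flag. Let $X_w$ be the closure of $B\cdot E^w$. We normalize its intersection complex $\IC_w$ to be the constant sheaf in degree zero on the open cell. By \cite{KL80}, the stalk of $\IC_w$ at $E^x$ lives in even degrees and has total dimension $P_{x,w}(1)$.

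\section{Two examples}\label{sec examples}

In this section, we prove Theorem \ref{thm examples intro} directly from \eqref{eq LJ standard}. We assume $d\geq 2$ and take $\rho$ to be the trivial character of $F^\times$, so that $s=d$.

Both examples use the following Schubert variety. For $p\geq 2$ and $k\geq 2p$, let $w(p,k)$ be the permutation with
\[ X_{w(p,k)}=\{U_\bullet\in\Fl\mid \dim(U_p\cap E_p)\geq p-1\}. \]
Choosing a $(p-1)$-dimensional subspace of $U_p\cap E_p$ gives a resolution. It is an isomorphism away from the locus $U_p=E_p$. That locus has codimension $k-1$, and the fibers over it are $\mathbb P^{p-1}$. Since $2(p-1)<k-1$, the resolution is small. Writing $[p]:=\{1,\ldots,p\}$, we obtain
\begin{equation}\label{eq KL values}
P_{x,w(p,k)}(1)=\begin{cases}
p & \text{if } x([p])=[p],\\
1 & \text{if } |x([p])\cap[p]|=p-1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

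\subsection{An example with two signs}\label{example 1}
Let $k=5$ and
\[ (a_i)=(1,\ s,\ s+1,\ 2s,\ 2s+1), \qquad (b_j)=(3s+1,\ 3s,\ 2s+1,\ 2s,\ s+1). \]
Both sequences are strictly monotone. Take $w=w(2,5)=52431$, which has length $8$. Then
\[ \fm_w=[1,s+1)+[s,3s)+[s+1,2s)+[2s,2s+1)+[2s+1,3s+1), \]
and $\pi:=L(\fm_w)$ is a representation of $\GL_{5d}(F)$. Put
\begin{align*}
\sigma_3&:=L'([1,3s+1)), & \tau_3&:=L'([1,s+1)+[s+1,2s+1)+[2s+1,3s+1)),\\
\sigma_2&:=L'([s,3s)), & \tau_2&:=L'([s,2s)+[2s,3s)).
\end{align*}
Here $\sigma_i$ is a twist of the Steinberg representation of $\GL_i(D)$, and $\tau_i$ is a character.

We have $I_1=J_1=\{1,3,5\}$ and $I_0=J_0=\{2,4\}$. For $x\in\CC$, formula \eqref{eq KL values} becomes
\begin{equation}\label{eq example values}
P_{x,w}(1)=\mathbf 1_{x(1)=1}+\mathbf 1_{x(2)=2}.
\end{equation}
Consider the matrices $A_u:=(\Delta'(a_i,b_j))_{i\in I_u,\,j\in J_u}$, namely
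\[ A_1=\begin{pmatrix}
\sigma_3 & \Delta'(1,2s+1) & \Delta'(1,s+1)\\
\Delta'(s+1,3s+1) & \Delta'(s+1,2s+1) & 1\\
\Delta'(2s+1,3s+1) & 1 & 0
\end{pmatrix}, \]
\[ A_0=\begin{pmatrix} \sigma_2 & \Delta'(s,2s)\\ \Delta'(2s,3s) & 1\end{pmatrix}. \]
Theorem \ref{thm AS}(2), applied to the longest elements of $S_3$ and $S_2$, gives
\[ \det A_1=-\tau_3, \qquad \det A_0=-\tau_2. \]
The terms of $\det A_1$ containing the upper left entry add up to $-\sigma_3$. The corresponding term of $\det A_0$ is $\sigma_2$. By \eqref{eq LJ standard} and \eqref{eq example values}, we conclude that
\[ \LJ(\pi)=(-\sigma_3)\det A_0+\sigma_2\det A_1=\sigma_3\times\tau_2-\tau_3\times\sigma_2. \]
The two products are irreducible by \eqref{eq product}, and their multisegments differ. This proves Theorem \ref{thm examples intro}(1).

The numbers of linked pairs for $\pi$, $\sigma_3\times\tau_2$ and $\tau_3\times\sigma_2$ are $5$, $1$ and $4$. The signs therefore agree with Theorem \ref{thm main intro}.

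\subsection{An example with large multiplicity}\label{example 2}
Let $p\geq 2$ and $k=2p$. Put
\[ a_i=si, \quad b_i=s(4p+1-i) \qquad (i\leq p), \]
\[ a_i=si+1, \quad b_i=s(4p+1-i)+1 \qquad (i>p). \]
Every permutation is admissible and reduced, and $\CC=S_p\times S_p$. Take $w=w(p,2p)$. Its length $p(p-1)+2p-1$ is odd, and $P_{x,w}(1)=p$ for all $x\in\CC$. With $A_0$ and $A_1$ defined as in \S \ref{example 1}, we obtain
\[ \LJ(L(\fm_w))=-p\,\det A_0\,\det A_1. \]
By Theorem \ref{thm AS}(2), each determinant is $(-1)^{p(p-1)/2}$ times an irreducible representation. These two representations lie on distinct lines, so their product is irreducible. This proves Theorem \ref{thm examples intro}(2).

\section{Transfer of irreducible representations}\label{sec transfer}

In this section, we prove the main theorem. We keep the notation of \S \ref{sec permutations} and fix an admissible reduced $w$. If $\CC$ is empty, then $\LJ(L(\fm_w))=0$, so we assume that it is not.

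\subsection{Definition of the multiplicities}
Let $k_u:=|I_u|=|J_u|$. For $x\in\CC$, let $x_u\in S_{k_u}$ be the bijection $x:I_u\to J_u$, read through the increasing enumerations of the two sets. The map $x\mapsto(x_u)_u$ is a bijection from $\CC$ to $\prod_uS_{k_u}$. For $x,y\in\CC$, write $x\preceq y$ if $x_u\leq y_u$ for all $u$, and put
\[ Q(x,y):=\prod_uP_{x_u,y_u}(1). \]
Then $Q(y,y)=1$, and $Q(x,y)\neq 0$ if and only if $x\preceq y$. So the matrix $Q$ is unitriangular, and there are unique integers $c_{w,y}$, $y\in\CC$, such that
\begin{equation}\label{eq def c}
P_{x,w}(1)=\sum_{y\in\CC}c_{w,y}\,Q(x,y) \qquad \text{for all } x\in\CC.
\end{equation}

Let $V_u$ be the span of the vectors $e_j$, $j\in J_u$. Let $\BC^\times$ act on the spaces $V_u$ by distinct characters. The flags $E^x$, $x\in\CC$, are the coordinate flags in one component
\[ Y\cong\prod_u\Fl(V_u) \]
of the fixed locus in $\Fl$. The Schubert varieties of $Y$ are indexed by $\CC$. Let $\IC^Y_y$ be their intersection complexes, normalized as in \S \ref{sec Schubert}.

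\begin{prop}[{\cite{BB03}}]\label{prop BB}
The hyperbolic localization of $\IC_w$ to $Y$ is a direct sum of even shifts of the complexes $\IC^Y_y$, and the total multiplicity of $\IC^Y_y$ is $c_{w,y}$. In particular, $c_{w,y}\geq 0$.
\end{prop}

This is the result behind the pattern bound of Billey and Braden for Kazhdan--Lusztig polynomials. A graded form is due to Grojnowski and Haiman (\cite{GH07}), and McNulty has applied it to characters of Hecke algebras (\cite{McN26}). We recall the proof in \S \ref{sec BB}.

\subsection{The decomposition}
To express the signs in terms of multisegments, we need the following lemma. It is proved in \S \ref{sec length}.

\begin{lemma}\label{lem length}
If $x\in S_k$ is admissible and reduced, then
\[ \ell(x)=\lk(\fm_x)+\#\{(i,j)\mid b_j<a_i\}. \]
\end{lemma}

\begin{thm}\label{thm main}
Let $w\in S_k$ be admissible and reduced. Then
\begin{equation}\label{eq main}
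\LJ(L(\fm_w))=\sum_{\substack{y\in\CC\\ \text{admissible, reduced}}}(-1)^{\lk(\fm_w)+\lk(\fm_y)}\,c_{w,y}\,L'(\fm_y).
\end{equation}
The representations $L'(\fm_y)$ in this sum are irreducible and pairwise non-isomorphic, and $c_{w,y}\geq 0$.
\end{thm}

\begin{proof}
We attach to $x_u$ the subsequences $(a_i)_{i\in I_u}$ and $(b_j)_{j\in J_u}$. We begin with three observations about $x,y\in\CC$.
\begin{enumerate}
\item[(i)] We have $M'_x=\prod_uM'_{x_u}$.
\item[(ii)] We have $\sgn(xy)=\prod_u\sgn(x_uy_u)$.
\item[(iii)] The permutation $y$ is admissible (resp. reduced) if and only if every $y_u$ is.
\end{enumerate}
Observation (i) and the statement about admissibility hold by definition. For (ii), note that $y^{-1}x$ preserves each $I_u$ and acts on it as $y_u^{-1}x_u$. For the rest of (iii), note that equal endpoints have the same residue, so each inequality in the definition of a reduced permutation involves only one class $u$.

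Substitute \eqref{eq def c} into \eqref{eq LJ standard}. Using (i) and (ii), we get
\begin{align*}
\LJ(L(\fm_w))
&=\sum_{y\in\CC}\sgn(wy)\,c_{w,y}\sum_{x\in\CC}\sgn(xy)\,Q(x,y)\,M'_x\\
&=\sum_{y\in\CC}\sgn(wy)\,c_{w,y}\prod_u\Big(\sum_{z\in S_{k_u}}\sgn(zy_u)P_{z,y_u}(1)\,M'_z\Big).
\end{align*}
Apply Theorem \ref{thm AS}(2) to each inner sum. By (iii) and \eqref{eq product}, the product over $u$ equals $L'(\fm_y)$ if $y$ is admissible and reduced, and vanishes otherwise. For the surviving $y$, Lemma \ref{lem length} gives
\[ \sgn(wy)=(-1)^{\lk(\fm_w)+\lk(\fm_y)}. \]
This proves \eqref{eq main}. The multisegments $\fm_y$ are distinct by \S \ref{sec endpoints}, and $c_{w,y}\geq 0$ by Proposition \ref{prop BB}.
\end{proof}

Together with the reduction to one line in \S \ref{sec inner}, this proves Theorem \ref{thm main intro}.

\section{\texorpdfstring{Proof of Lemma \ref{lem length}}{}}\label{sec length}

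We first claim that the inversions of $x$ are exactly the ordered pairs $(i,i')$ with
\begin{equation}\label{eq inversion}
a_i<a_{i'} \quad\text{and}\quad b_{x(i)}<b_{x(i')}.
\end{equation}
These inequalities imply $i<i'$ and $x(i)>x(i')$. Conversely, an inversion satisfies the weak inequalities, and both are strict because $x$ is reduced.

We divide the pairs \eqref{eq inversion} into two kinds.

First, suppose $a_{i'}\leq b_{x(i)}$. Then
\[ a_i<a_{i'}\leq b_{x(i)}<b_{x(i')}. \]
Both segments are non-empty, and they are linked. Every linked pair in $\fm_x$ arises exactly once in this way. So there are $\lk(\fm_x)$ pairs of this kind.

Next, suppose $b_{x(i)}<a_{i'}$. Since $x$ is admissible, this inequality alone gives
\[ a_i\leq b_{x(i)}<a_{i'}\leq b_{x(i')}, \]
which implies \eqref{eq inversion}. Putting $j=x(i)$, we see that the pairs of this kind correspond bijectively to the pairs $(i',j)$ with $b_j<a_{i'}$. Adding the two counts proves the lemma. \qed

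\section{\texorpdfstring{Proof of Proposition \ref{prop BB}}{}}\label{sec BB}

In this section, we recall the argument of \cite{BB03} in our notation.

The component $Y$ consists of the $\BC^\times$-stable flags $U_\bullet$ for which $U_i/U_{i-1}$ has the same weight as $V_u$ whenever $i\in I_u$. Under $Y\cong\prod_u\Fl(V_u)$, the flag $E^x$ corresponds to the coordinate flags of the permutations $x_u$. Hence the stalk of $\IC^Y_y$ at $E^x$ lives in even degrees and has total dimension $Q(x,y)$.

Let $Y^+$ be the set of flags $U$ with $\lim_{t\to 0}t\cdot U\in Y$. Let $g:Y^+\to\Fl$ be the inclusion and let $h:Y^+\to Y$ be the limit map. The hyperbolic localization of $\IC_w$ is
\[ \mathcal H:=h_!\,g^*\IC_w. \]
By Braden's theorem (\cite{Bra03}), $\mathcal H$ is a direct sum of shifts of simple perverse sheaves. It is equivariant for the Borel subgroup $B\cap\prod_u\GL(V_u)$, whose orbits on $Y$ are the Schubert cells. Therefore
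\[ \mathcal H\cong\bigoplus_{y\in\CC}\ \bigoplus_{j\in\Z}\IC^Y_y[-j]^{\oplus n_{y,j}} \]
for some non-negative integers $n_{y,j}$. The stalk of $\mathcal H$ at $E^x$ is $H^*_c(N_x,\IC_w)$, where $N_x:=h^{-1}(E^x)$.

First, we show that this stalk vanishes in odd degrees. Let $f:Z\to X_w$ be a Bott--Samelson resolution. By the decomposition theorem, $\IC_w$ is a direct summand of $f_*\BC$. So the stalk is a direct summand of $H^*_c(f^{-1}(N_x))$. The Bia{\l}ynicki-Birula decomposition of the smooth projective variety $Z$ partitions $f^{-1}(N_x)$ into affine space bundles over open and closed parts of the fixed locus $f^{-1}(E^x)^{\BC^\times}$. The fiber $f^{-1}(E^x)$ is paved by affine spaces on which the diagonal torus acts linearly (see \cite{Gau01}). Its fixed locus is therefore also paved by affine spaces, and the odd cohomology vanishes.

The summand $\IC^Y_y[-j]$ has a non-zero stalk at $E^y$ in degree $j$. It follows that $n_{y,j}=0$ for odd $j$.

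Next, we compare Euler characteristics. The point $E^x$ is the only fixed point in $N_x$, and the stalks of $\IC_w$ are constant along $\BC^\times$-orbits. Hence $N_x\setminus\{E^x\}$ contributes zero, and $H^*_c(N_x,\IC_w)$ has Euler characteristic $P_{x,w}(1)$. We obtain
\[ P_{x,w}(1)=\sum_{y\in\CC}\Big(\sum_jn_{y,j}\Big)Q(x,y). \]
By the uniqueness in \eqref{eq def c}, we have $c_{w,y}=\sum_jn_{y,j}$. \qed

\section{Regular multisegments and their Aubert--Zelevinsky duals}\label{sec regular}

In this section, we use the positivity in Theorem \ref{thm main} to decide when the transfer is zero or irreducible up to sign. Let $\fm$ be a regular multisegment, with endpoints
\[ a_1<\cdots<a_k, \qquad b_1>\cdots>b_k. \]
Write $\fm=\fm_w$ and $\pi=L(\fm)$. Every permutation is now reduced.

The admissible permutations form an upper Bruhat interval $\{x\mid x\geq x_0\}$ (see \cite[\S 6]{LM18}). Indeed, let $t_i:=\#\{j\mid b_j\geq a_{k+1-i}\}$, which is weakly increasing in $i$, and let $w_0$ be the longest element. Then $x$ is admissible exactly when $E^{xw_0}$ lies in
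\[ \{U_\bullet\in\Fl\mid U_i\subseteq E_{t_i}\text{ for all } i\}. \]
When non-empty, this closed $B$-stable set is a tower of projective bundles, hence a Schubert variety.

The same argument applies in each residue class. Thus, if $\CC$ contains an admissible element, then there is $y_0\in\CC$ such that
\begin{equation}\label{eq y0}
\{y\in\CC\mid y\text{ is admissible}\}=\{y\in\CC\mid y_0\preceq y\}.
\end{equation}
If $\CC$ has no admissible element, then $\LJ(\pi)=0$. We assume from now on that $y_0$ exists, and put
\[ \CC_w:=\{y\in\CC\mid y\text{ is admissible and } y\leq w\}. \]
By \cite[\S 6]{LM18}, the multisegments $\fm_y$ with $y\in\CC_w$ are the divisible ones that can be reached from $\fm$ by repeatedly replacing two linked segments by their union and intersection.

\begin{thm}\label{thm regular}
In the setting above, the following hold.
\begin{enumerate}
\item $\LJ(\pi)\neq 0$ if and only if $y_0\leq w$, if and only if $\CC_w$ is non-empty.
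\item We have $\sum_{\pi'}|n(\pi,\pi')|\leq P_{y_0,w}(1)$.
\item Let $y$ be a maximal element of $(\CC_w,\preceq)$. Then $c_{w,y}=P_{y,w}(1)$. Moreover, $\LJ(\pi)$ is irreducible up to sign if and only if
\[ P_{y_0,w}(1)=Q(y_0,y). \]
In that case, $y$ is the greatest element of $\CC_w$, and
\[ \LJ(\pi)=(-1)^{\lk(\fm)+\lk(\fm_y)}L'(\fm_y). \]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq def c} and \eqref{eq y0}, we have
\begin{equation}\label{eq at y0}
P_{y_0,w}(1)=\sum_{z\in\CC\text{ admissible}}c_{w,z}\,Q(y_0,z).
\end{equation}
In this sum, $Q(y_0,z)\geq 1$, and the numbers $c_{w,z}\geq 0$ are the absolute values of the coefficients in \eqref{eq main}. This proves Part (2), and shows that $\LJ(\pi)\neq 0$ if and only if $y_0\leq w$.

If $y_0\leq w$, then $y_0\in\CC_w$. Conversely, let $x\in\CC_w$. Then $P_{x,w}(1)>0$, so \eqref{eq def c} gives $c_{w,z}>0$ for some $z\succeq x$. Such a $z$ is admissible, and hence $\LJ(\pi)\neq 0$. This proves Part (1).

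By positivity, \eqref{eq def c} also gives $c_{w,z}\leq P_{z,w}(1)$. So every admissible $z$ with $c_{w,z}\neq 0$ lies in $\CC_w$. For maximal $y\in\CC_w$, equation \eqref{eq def c} at $x=y$ therefore has only one non-zero term, and
\[ c_{w,y}=P_{y,w}(1)\geq 1. \]
It now follows from \eqref{eq at y0} that $P_{y_0,w}(1)\geq Q(y_0,y)$. Equality holds exactly when $c_{w,y}=1$ and $c_{w,z}=0$ for all other admissible $z$, that is, when $\LJ(\pi)$ is irreducible up to sign. Since every maximal element of $\CC_w$ contributes to $\LJ(\pi)$, there is then only one. This proves Part (3).
\end{proof}

Lapid and M\'inguez proved that, for regular $\fm$, the representation $\pi\times\pi$ is irreducible if and only if $X_w$ is smooth at $E^{x_0}$ (\cite{LM18}). This holds for ladder representations, where $w=w_0$.

\begin{cor}\label{cor square}
Let $\pi=L(\fm)$ with $\fm$ regular, and suppose $\pi\times\pi$ is irreducible. Then either $\LJ(\pi)=0$, or $\CC_w$ has a greatest element $y$ and
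\[ \LJ(\pi)=(-1)^{\lk(\fm)+\lk(\fm_y)}L'(\fm_y). \]
\end{cor}

\begin{proof}
Suppose $\LJ(\pi)\neq 0$. Then $x_0\leq y_0\leq w$. The smooth locus of $X_w$ is open and $B$-stable, and it contains $E^{x_0}$. Hence it contains $E^{y_0}$, so $P_{y_0,w}(1)=1$. The claim follows from Theorem \ref{thm regular}(2) and (3).
\end{proof}

Finally, let $\widehat\tau$ denote the Aubert--Zelevinsky dual of an irreducible representation $\tau$ (\cite{Zel80, Aub95}). The transfer commutes with Aubert's duality operator up to sign (\cite{Bad07}). Hence $n(\widehat\pi,\widehat{\pi'})=\pm\,n(\pi,\pi')$, and Theorem \ref{thm main intro} determines the sign.

\begin{cor}\label{cor dual}
For every irreducible representation $\pi$ of $\GL_{md}(F)$, we have
\[ \LJ(\widehat\pi)=\sum_{\pi'}\varepsilon(\widehat\pi)\,\varepsilon(\widehat{\pi'})\,c(\pi,\pi')\,\widehat{\pi'}. \]
In particular, for regular $\fm$, the criteria in Theorem \ref{thm regular} also decide whether the transfer of the Zelevinsky representation $Z(\fm)=\widehat{L(\fm)}$ is zero or irreducible up to sign. If $Z(\fm)\times Z(\fm)$ is irreducible, then $\LJ(Z(\fm))$ is zero or, up to sign, the dual of the representation in Corollary \ref{cor square}.
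\end{cor}

\begin{remark}
The multisegments in \S \ref{sec examples} are regular, so the hypothesis on $\pi\times\pi$ cannot be dropped from Corollary \ref{cor square}. We do not know whether $\LJ(\pi)$ is zero or irreducible up to sign for every $\pi$ with $\pi\times\pi$ irreducible.
\end{remark}

\end{document}
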